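# Hamilton cycles in vertex-transitive graphs of order 2pq

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p$ and $q$ be primes. We prove that every connected vertex-transitive graph of order $2pq$ has a Hamilton cycle, except for the Coxeter graph, the truncated Petersen graph, and possibly some graphs of ten explicit orders that admit $\mathrm{PSL}(2,p)$. In particular, Thomassen's conjecture holds for graphs of order $2pq$.

## 1. Introduction

Thomassen conjectured that only finitely many connected vertex-transitive graphs are non-Hamiltonian. Du, Kutnar and Marušič [5] proved that the Petersen graph is the only one whose order is a product of two primes.

Let $X$ be a connected vertex-transitive graph of order $2pq$. Chen, Li and Yu [4] settled order $10p$. Orders $4p$, $2p^2$ and $6p$ were settled in [11], [13] and [7]. The only exceptions in these four cases are the Coxeter graph and the truncated Petersen graph. For the remaining primes $p>q\ge7$, the best previous results are the following.

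* **(K1)** (Du–Tian–Yu [6]) If $\operatorname{Aut}X$ is primitive, then $X$ is Hamiltonian.
* **(K2)** (Zhou [18]) If $\operatorname{Aut}X$ has no quasiprimitive subgroup, and some transitive subgroup has a normal subgroup with orbits of prime length, then $X$ is Hamiltonian.
* **(K3)** (Yu–Zhou [17]) If $\operatorname{Aut}X$ has a quasiprimitive imprimitive subgroup with socle $T$, then $X$ is Hamiltonian, except possibly in three families. In the first, $T=\mathrm{PSL}(2,q^2)$, $p=(q^2+1)/2$, and the stabilizer is $\mathrm{PSL}(2,q)$. In the other two, $T=\mathrm{PSL}(2,p)$, $p=2q\pm1$, and the stabilizer is a cyclic or a dihedral subgroup of index 2 in the dihedral group $D_{p\pm1}$ of order $p\pm1$.

This leaves open the three families in (K3), and the non-quasiprimitive graphs not covered by (K2). We treat both.

**Theorem 1.** *Let $p\ge q$ be primes. Let $X$ be a connected vertex-transitive graph of order $2pq$, other than the Coxeter graph and the truncated Petersen graph. Then $X$ is Hamiltonian, except possibly when $(q,p)$ is one of*
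$$(7,13),\ (11,23),\ (19,37),\ (23,47),\ (29,59),\ (31,61),\ (37,73),\ (41,83),\ (79,157),\ (97,193)$$
*and $\operatorname{Aut}X$ has a subgroup $\mathrm{PSL}(2,p)$ with at most two orbits.*

Thus every connected vertex-transitive graph of order $2pq>37442$ is Hamiltonian. The theorem of [4] for $q=5$ extends in full to every prime $q$ other than the ten listed, for example to orders $26p$ and $34p$. For each listed $q$ it extends with one value of $p$ left open.

I do not settle the $\mathrm{PSL}(2,p)$-graphs of these ten orders. The proof uses the results above, of which [4], [17] and [18] are cited as preprints, and consequences of the classification of finite simple groups. The new arguments use no computer.

## 2. Tools

Let $P=\langle\rho\rangle\le\operatorname{Aut}X$ be semiregular of prime order $p$, with at least three orbits. For orbits $A,B$, possibly equal, let $c(A,B)$ be the number of neighbours in $B$ of a vertex of $A$. The quotient $X/P$ has $c(A,B)$ edges between distinct orbits $A$ and $B$. They are *multiple* if $c(A,B)\ge2$. Degrees in $X/P$ count distinct neighbours.

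Choose a base vertex $v_A$ in each orbit. An edge from $v_A$ to $v_B\rho^z$ gives a directed edge of $X/P$ of *voltage* $z\in\mathbb F_p$. Voltages add along walks.

* **(T1)** (See [1].) If $X/P$ has a Hamilton cycle of nonzero voltage, then $X$ is Hamiltonian. This applies if two Hamilton cycles have different voltages, or if one contains a multiple edge.
* **(T2)** (Chen–Quimpo [3].) A connected circulant of valency at least 3 is Hamilton-connected if it is not bipartite. If it is bipartite, any two vertices in opposite parts are joined by a Hamilton path. Hence every edge of a connected circulant of order at least 3 lies on a Hamilton cycle.
* **(T3)** A graph on $k\ge4$ vertices that is not Hamilton-connected has $j-1$ vertices of degree at most $j$, for some $2\le j\le k/2$. This follows from the $(k+1)$-closure of Bondy and Chvátal [2], on taking a non-adjacent pair with largest degree sum.
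* **(T4)** (Moon–Moser [14].) A non-Hamiltonian bipartite graph with both parts of size $k\ge2$ has $j$ vertices of degree at most $j$ in one part, for some $1\le j\le k/2$.
* **(T5)** (Weil; see [16].) Let $f\in\mathbb F_p[Z]$ have degree $n$. Let $\Lambda$ be a nontrivial character of $(\mathbb F_p[Z]/(f))^\times$, extended by zero, and put $\Sigma=\sum_{x\in\mathbb F_p}\Lambda(x-Z)$. Then $|\Sigma|\le(n-1)\sqrt p$. If $\Lambda$ is trivial on $\mathbb F_p^\times$, then $|1+\Sigma|\le(n-2)\sqrt p$.

**Lemma 2.** *Let the vertices of a graph be partitioned into sets $O_1,\dots,O_s$ of size at least 3, where $s\ge2$. Suppose that each set induces a Hamilton-connected graph, and that cyclically consecutive sets are joined by perfect matchings. Then every Hamilton path of $O_1$ extends to a Hamilton cycle that traverses each $O_j$ in one piece. In particular, every edge of $O_1$ lies on such a cycle.*

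*Proof.* The ends of the path prescribe the entry to $O_2$ and the exit from $O_s$. These are distinct if $s=2$. If $s>2$, choose the other matching edges in turn so that the entry and exit of each set differ. Join each entry to its exit by a Hamilton path. ∎

## 3. Dense quotients

The next lemma adapts the eigenvalue-multiplicity argument used for quasirandom groups [9].

**Lemma 3.** *Let $T=\mathrm{PSL}(2,e)$, where $p\ge7$ is a prime equal to $e+1$ or $(e+1)/2$. Let $P\le T$ have order $p$. Let $\Delta,\Delta'$ be transitive $T$-sets of size $kp$, with a $T$-invariant relation between them of valency $d=\mu k$, where $\mu\ge2$. For a $P$-orbit $A\subseteq\Delta$ and $t\in\{0,1\}$, let $D_t(A)$ count the $P$-orbits $B\subseteq\Delta'$ with $c(A,B)>t$. Then*
$$\sum_A\frac1{D_t(A)}\le1+\frac{\mu}{(\mu-t)^2}.\tag{1}$$
*If $k\ge11$ and $\mu\ge9/2$, then:*

1. *the bipartite graph of the relation is Hamiltonian;*
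2. *if the relation is a graph on $\Delta=\Delta'$, its quotient by $P$ is Hamilton-connected and has a multiple edge.*

*Proof.* The group $P$ is semiregular because $p^2\nmid|T|$. Every nontrivial irreducible character $\xi$ of $T$ has degree at least $p-2$. On $P\setminus\{1\}$ it equals $0$, $-1$ or $-(\omega+\bar\omega)$, where $\omega$ is a nontrivial linear character of $P$. So its $P$-fixed space has dimension at most $(\xi(1)+2)/p\le\xi(1)/(p-2)$.

Let $R$ be the matrix of the relation. Then $R^{\mathsf T}R$ is positive semidefinite, commutes with $T$, has trace $kpd$, and acts on constants as $d^2$. Its trace on the $P$-fixed vectors is therefore
$$\sum_{A,B}c(A,B)^2\le d^2+\frac{kpd-d^2}{p-2}\le d^2+dk.$$
Hence $\sum_{A,B}(c(A,B)-t)^2\le(d-tk)^2+dk$. By Cauchy–Schwarz, the terms with a given $A$ sum to at least $(d-tk)^2/D_t(A)$. This proves (1).

For part 1, apply (1) with $t=1$ to each side. Both sums are less than $3/2$. If one side had $j\le k/2$ orbits with $D_1\le j$, its sum would be at least $1+(k-j)/k\ge3/2$. By (T4), the quotient has a Hamilton cycle of multiple edges. Apply (T1).

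For part 2, (1) with $t=1$ gives some $D_1(A)\ge2$, and hence a multiple edge. If the quotient is not Hamilton-connected, then (T3) and (1) with $t=0$ give
$$F(j):=\frac{j-1}{j+1}+\frac{k-j+1}{k}\le1+\frac1\mu\tag{2}$$
for some $2\le j\le k/2$. But $F$ is concave, and both $F(2)$ and $F(k/2)$ exceed $1.24>1+2/9$. ∎

Suppose now that $q\ge7$ and $p=(q^2+1)/2$ are primes. Then $q=11$ or $q\ge19$. View $T=\mathrm{PSL}(2,q^2)$ as $\Omega^-(4,q)$. Its subgroups $\mathrm{PSL}(2,q)$ and $\mathrm{PGL}(2,q)$ are the stabilizers of nonsingular vectors and nonsingular points, respectively.

Let $v$ be nonsingular and $w=\gamma v+y$ with $0\ne y\in v^\perp$. The orbit of $w$ under $T_v=\Omega(3,q)$ has length $q(q\pm1)$ if $y$ is nonsingular, and $(q^2-1)/2$ if $y$ is singular. Passing to points can halve this length, but only when $\gamma=0$. So for distinct nonsingular points,
$$|\langle w\rangle^{T_v}|\ge q(q-1)/2\ge5q.\tag{3}$$

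**Proposition 4.** *Every connected graph in the first family of (K3) is Hamiltonian.*

*Proof.* The vertices are the vectors of a fixed nonzero norm. By connectivity, $v$ has a neighbour $\gamma v+y$ with $y\ne0$. So the valency is $d\ge(q^2-1)/2$, while $k=2q$. Lemma 3 and (T1) apply unless $q=11$ and $y$ is singular.

In that case $\gamma=\pm1$, and $v$ is adjacent to $\gamma v+\lambda y$ for all five nonzero squares $\lambda$. Identify the space with $\mathbb F_{q^4}$ so that $P$ acts by multiplication. Then $P$ preserves $N(x)=x^{q^2+1}$, and
$$N(\gamma v+\lambda y)-N(v)=b\lambda+c\lambda^2,\qquad c=N(y)\ne0.$$
This takes at least three nonzero values on the five squares. Otherwise we could number the squares so that $\lambda_0=\lambda_1+\lambda_2=\lambda_3+\lambda_4=-b/c$. As they sum to zero, this would give $3\lambda_0=0$.

So $X/P$ has minimum degree at least 3, and (2) need only be excluded for $3\le j\le11$. Here $\mu\ge30/11$, and $F(3),F(11)>1.37>1+11/30$. Thus $X/P$ is Hamilton-connected. It has a multiple edge by (1), so (T1) applies. ∎

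## 4. Reduction to PSL(2,p)

We use the following classifications [10, 12, 15]. The primitive groups are also tabulated in [17].

**(G1)** A nonabelian simple transitive group of prime degree $r$ is $A_r$, $\mathrm{PSL}(2,11)$, $M_{11}$, $M_{23}$, or $\mathrm{PSL}(m,e)$ on points or hyperplanes with $\gcd(m,e-1)=1$.

**(G2)** A simple primitive group of degree $2r$, with $r\ge7$ prime, is $A_{2r}$, $M_{22}$ or $\mathrm{PSL}(2,2r-1)$.

**(G3)** A simple transitive group of degree $pq$, with $p>q\ge7$, is one of the following.

* (a) $M_{23}$, or $\mathrm{PSL}(2,p)$ with $q\mid p-1$. These contain a regular subgroup $\mathbb Z_p\rtimes\mathbb Z_q$.
* (b) $A_{pq}$ or $\mathrm{PSU}(3,2^j)$, acting 2-transitively; $A_p$ or $A_{p+1}$ on pairs; $M_{22}$ on 77 points; or $\Omega^\pm(2m,2)$ on singular points.
* (c) $\mathrm{Sp}(4,s)$ on points or totally isotropic lines, with $q=s+1$ and $p=s^2+1$.
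* (d) $\mathrm{PSL}(m,e)$ on $(V\setminus0)/K$ or $(V^*\setminus0)/K$, where $V=\mathbb F_e^m$ and $K\le\mathbb F_e^\times$ has index 1 or $q$.
* (e) $\mathrm{PSL}(2,q^2)$ on the cosets of $\mathrm{PGL}(2,q)$.
* (f) $\mathrm{PSL}(2,p)$ with $p=2q-1$, on the cosets of $D_{p-1}$, of $A_4$ (for $p=13$), or of $A_5$ (for $p=61$).

**Proposition 5.** *Let $X$ be a connected non-Hamiltonian vertex-transitive graph of order $2pq$, where $p>q\ge7$. Then $\operatorname{Aut}X$ contains $T=\mathrm{PSL}(2,p)$, and one of the following holds.*

* **(A)** *$p=2q\pm1$, and $T$ is transitive with stabilizer of index 2 in $D_{p\pm1}$.*
* **(B)** *$p=2q-1$, $T$ has two orbits with stabilizers $D_{p-1}$, and $T<\mathrm{PGL}(2,p)\le\operatorname{Aut}X$ with $\mathrm{PGL}(2,p)$ transitive.*
* **(C)** *$(q,p)$ is $(7,13)$ or $(31,61)$, and $T$ has two orbits.*

*Proof.* If $\operatorname{Aut}X$ has a quasiprimitive subgroup, then (K1), (K3) and Proposition 4 give (A). Assume it has none. By (K2):

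$(*)$ No transitive subgroup of $\operatorname{Aut}X$ has a normal subgroup with orbits of prime length.

Let $L$ be an intransitive minimal normal subgroup of $\operatorname{Aut}X$. By $(*)$, it is a direct power of a nonabelian simple group $T$, and it has a prime number $\ell$ of orbits. Choose an automorphism $\tau$ of $\ell$-power order that permutes these orbits cyclically.

**Step 1: $L$ is simple.** Let $\Delta$ be an orbit, of size $rr'$ with $r>r'$ primes. Since $r$ divides $|T|$, no simple factor acts nontrivially on $r'$ points. So a factor acting nontrivially on $\Delta$ can have neither orbits of length $r'$ nor exactly $r'$ orbits. It is therefore transitive. Its centralizer in $\mathrm{Sym}(\Delta)$ has order dividing $rr'$, so exactly one factor acts nontrivially on $\Delta$.

If there are several factors, then by connectivity two adjacent orbits belong to different factors. These two orbits are completely joined. Applying powers of $\tau$ gives a cyclic ordering of the orbits in which consecutive ones are completely joined, so $X$ is Hamiltonian. Hence $L=T$.

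Put $G=T\langle\tau\rangle$. The group $C_G(T)$ is a normal $\ell$-subgroup, so it is trivial by $(*)$. Thus $G/T\le\operatorname{Out}T$.

**Step 2: $\ell=2$.** Otherwise $\ell\ge7$ divides $|\operatorname{Out}T|$, and the orbits have size $2r$ with $r\ge7$ prime. The outer automorphism groups in (G2) are 2-groups, since $(e_0^f+1)/2$ can be prime only if $f$ is a power of 2. So $T$ has $r$ blocks of size 2 in each orbit.

By (G1), $T=\mathrm{SL}(m,e)$, and the action is on nonzero vectors modulo squares, with $e$ odd and $m\ge3$. As $\tau$ has odd order, the actions on all orbits are equivalent. Every $T$-orbit of pairs is either a matching $v\mapsto\lambda v$ or a set of all independent pairs. So multiplication by a nonsquare on every orbit is an automorphism $\iota$ of $X$. It swaps the two vertices of an orbit that have the same stabilizer in $T$, so it commutes with $G$. The group $G\langle\iota\rangle$ contradicts $(*)$.

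**Step 3: two orbits $\Delta_1,\Delta_2$.** We go through (G3). Let $P$ be a Sylow $p$-subgroup of $T$. A connected vertex-transitive graph of odd order $pq$ is Hamiltonian [5], and hence so are its prism and its bipartite double cover.

In case (a), the Frattini argument makes $N_G(P)$ transitive, contrary to $(*)$.

In case (b), the actions on $\Delta_1$ and $\Delta_2$ are equivalent. They are primitive of rank 2, or of rank 3 with distinct subdegrees. Identify the two sets. If the edges between them include a nontrivial orbital, then $X$ contains the bipartite double cover of that orbital graph. Otherwise these edges form the identity matching. The two induced graphs are then nonempty and have equal valency, so they coincide and $X$ is a prism. This argument also covers (c) when the actions are equivalent.

In case (c) with inequivalent actions, $X$ contains the point–line incidence or non-incidence graph. The latter is Hamiltonian by (T4). For the former we use the description of $P$-orbits underlying Ebert's partition into caps [8].

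Identify the space with $\mathbb F_{s^4}$ and $P$ with the kernel of $N(x)=x^{s^2+1}$. As $s$ is even, two points are in the same $P$-orbit exactly when their norms are $\mathbb F_s$-proportional. For $1\ne u\in P$ we have $u+u^{-1}\notin\mathbb F_s$, and for $\lambda\in\mathbb F_s^\times$,
$$N(x+\lambda xu)=\lambda N(x)(u+u^{-1}+\lambda+\lambda^{-1}).$$
So the $P$-orbits meet the line $\langle x,xu\rangle$ in the pairs $\{\lambda,\lambda^{-1}\}$, including $\{0,\infty\}$, and in the single point $\lambda=1$.

All multiplicities in the quotient are therefore at most 2. Its degrees exceed $q/2$, so it is Hamiltonian by (T4). The symplectic product of $x$ and $xu$ is a quadratic form in four variables, so it has a nontrivial zero. For that $x$, the line $\langle x,xu\rangle$ is totally isotropic, and its orbit has only one non-multiple edge in the quotient. So (T1) applies.

In case (d), each $T$-orbit on $\Delta_1\times\Delta_2$ is one of the following:

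* a matching $v\mapsto\lambda v$;
* the independent pairs $(v,w)$, with $m\ge3$;
* the pairs $(v,f)$ with $f(v)\in cK$, for some $c\in\mathbb F_e$. If $m=2$, then $c\ne0$ and we identify $V$ with $V^*$ by the determinant.

The last two kinds are invariant under a Singer cycle $\sigma\in\mathrm{GL}(V)$, which acts as a $pq$-cycle on each side. The independent vectors $v,v\sigma$ have a common neighbour $w$. Then $v,w,v\sigma,w\sigma,\dots$ is a Hamilton cycle.

So only matchings join $\Delta_1$ to $\Delta_2$. By connectivity and the action of $\tau$, both sets contain edges between independent vectors. If $m\ge3$ or $K=\mathbb F_e^\times$, such pairs form a single orbital, and $X$ contains its prism. Otherwise $p=e+1$, so $e=2^{2^j}$, $q\ge11$ and $15q\mid e-1$. Both induced graphs have valency at least $e$. Then $X$ is Hamiltonian by Lemma 3(2), Lemma 2 and (T1).

In case (e), inequality (3) and Lemma 3(1) apply unless the edges between $\Delta_1$ and $\Delta_2$ form a matching. Then both induced graphs have valency at least $5q$, and we again use Lemma 3(2), Lemma 2 and (T1).

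Case (f) gives (B) or (C). ∎

## 5. PSL(2,p): the quotient, and the case p = 2q+1

As in [5], we study the quotient by a Sylow $p$-subgroup using character sums.

Let $H\le\mathrm{SL}(2,p)$ be the preimage of a vertex stabilizer. In case (A), the vertices are the cosets $Hb$, and $Hb\sim Hb'$ exactly when $b'b^{-1}\in D$. Here $D=D^{-1}$ is a union of double cosets that, with $H$, generates $\mathrm{SL}(2,p)$. Call $Hb'$ a *$g$-neighbour* of $Hb$ if $b'b^{-1}\in HgH$.

Let $P$ be the upper unitriangular group, and put $Y=X/P$. Taking first columns identifies the vertices $HbP$ of $Y$ with the $H$-orbits $[u]$ of nonzero vectors. These orbits have length $|H|$, since $p\nmid|H|$. For $g\in D$, the vertices $[u]$ and $[gu]$ are adjacent or equal.

Right multiplication by $t_\lambda=\operatorname{diag}(\lambda,\lambda^{-1})$ acts on $Y$ as the *scalar* $[u]\mapsto[\lambda u]$. Where it permutes base vertices, it multiplies voltages by $\lambda^{-2}$.

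**Proposition 6.** *In case (A) with $p=2q+1\ge107$, the graph $X$ is Hamiltonian.*

*Proof.* As $p\equiv3\pmod4$, identify $\mathbb F_p^2$ with $\mathbb F_{p^2}$, with norm $N(u)=u_1^2+u_2^2$. We may take $H$ of index 2 in
$$M=\{b\in\mathrm{SL}(2,p):b^{\mathsf T}b=\pm I\}.$$
The scalars have two orbits $U,W$ on $Y$, and $\pm N$ identifies each with $\mathbb F_p^\times/\{\pm1\}\cong\mathbb Z_q$. Fix $g\in D\setminus M$.

Put $\phi(u)=1$ for $[u]\in U$ and $\phi(u)=-1$ for $[u]\in W$. This is a function of mean zero on the cyclic group $\mathbb F_{p^2}^\times/\mathbb F_p^\times$. It factors through the quotient of order 4, since $H$ contains the squares of all elements of norm 1. So $\phi$ is a linear combination of nontrivial characters, with coefficients of total absolute value at most $\sqrt2$.

Represent the projective points by $1$ and by $x-z$ for $x\in\mathbb F_p$, where $z\notin\mathbb F_p$ is fixed. Then $g(x-z)=g(1)(x-z')$ with $z'\notin\mathbb F_p\cup\{z,z^p\}$, since $g\notin M$. Apply (T5) modulo the product of the minimal polynomials of $z$ and $z'$. Summing over projective points, it gives $|\sum_u\phi(u)\phi(gu)|\le4\sqrt p$. Each of the four values of $(\phi(u),\phi(gu))$ therefore occurs at least
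$$(p+1)/4-\sqrt p>16$$
times.

The nonconstant function $N(gu)/N(u)$ takes each pair of values $\pm c$ at most four times. So each vertex of $X$ has $g$-neighbours in at least five $P$-orbits of $U$ and at least five of $W$. By (T2), the circulants $Y[U]$ and $Y[W]$ are Hamilton-connected. A scalar orbit of edges between them is a perfect matching.

Over each of $U$ and $W$, choose base vertices forming an orbit of $\{t_\lambda\}$. Moving the base vertex of $[u]$ by $\rho^c$, and the others accordingly, changes the voltage from $[u]$ to $[\lambda u]$ by $c(1-\lambda^{-2})$. So we can arrange that one scalar orbit of edges in $U$, and one in $W$, has voltage zero.

Suppose that some edge inside $U$ has nonzero voltage. Label $U$ by $\mathbb Z_q$ so that the zero-voltage orbit consists of the edges $\{j,j+1\}$. Another orbit consists of edges $j\to j+t$ with voltages $\kappa\omega^j$, where $\kappa\ne0$ and $\omega$ has order $q$. If $t=\pm1$, we have a multiple edge. Otherwise the paths
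$$0,1,\dots,q-1\qquad\text{and}\qquad0,t,t-1,\dots,1,t+1,\dots,q-1$$
have voltages $0$ and $\kappa(1+\omega)\ne0$. Lemma 2 and (T1) finish this case. The same argument applies to $W$.

We may now assume that all edges inside $U$ and $W$ have voltage zero. The quantity $\|b\|=\operatorname{tr}(b^{\mathsf T}b)$ is constant up to sign on $HgH$. It is nonzero on matrices of rank one, because $N$ is anisotropic. For base vertices $Hb$ over $U$ and $Hb'$ over $W$, it follows that
$$\|b't_\lambda b^{-1}\|=c_1\lambda^2+c_0+c_{-1}\lambda^{-2},\qquad c_1\ne0.$$
So at most four base vertices over $W$ are $g$-neighbours of $Hb$. Hence some edge from $U$ to $W$ has voltage $\kappa\ne0$.

Take this edge and its image under a scalar $\lambda\ne\pm1$. Complete them to a Hamilton cycle using Hamilton paths of $U$ and $W$. The voltage is $\kappa(1-\lambda^{-2})\ne0$. ∎

## 6. The case p = 2q−1

Throughout this section $p=2q-1\ge277$, so $p\equiv1\pmod4$. Let $i^2=-1$ in $\mathbb F_p$. Let $\eta$ be a character of $\mathbb F_p^\times$ of order 4, and put $\chi=\eta^2$.

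We may take $H\le M$, where $M$ is now the monomial subgroup of $\mathrm{SL}(2,p)$. If $u_1u_2=0$, call $[u]$ an *apex*. Otherwise $u$ has *type* $\eta(u_2/u_1)$ and *sign* $\chi(u_1u_2)$. The sign is the square of the type.

Let $g\notin M$. For $u=(1,x)^{\mathsf T}$, write $gu=(l_1(x),l_2(x))^{\mathsf T}$. We consider only those $x$ with $x\,l_1(x)l_2(x)\ne0$. Define the *step*
$$r(x)=l_1(x)l_2(x)/x.$$
The polynomial $l_1l_2$ has a simple nonzero root. In particular, $r$ takes each pair of values $\pm c$ at most four times.

**Lemma 7.** *Let $E$ be the set of $x$ for which $u$ and $gu$ have prescribed signs.*

1. *We have $|E|\ge(p-7-2\sqrt p)/4>2\sqrt p+20$. If $\psi$ is a character with $\psi^2\ne1$, then $|\sum_{x\in E}\psi(r(x))\eta(x)^j|\le2\sqrt p$ for all $j$.*
2. *Each of the two possible types of $u$ occurs for at least $(p-11-6\sqrt p)/8>\max\{20,(p-1)/14\}$ elements of $E$.*
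3. *For any type $\theta$, there are more than ten $x$ for which $u$ and $gu$ have a common type in $\{\theta,-\theta\}$.*
4. *The steps $r(x)\ne\pm1$ with $x\in E$ represent at least 13 classes modulo $\pm1$. They lie in no single coset of a proper subgroup of the group of squares.*

*Proof.* For $j,k\in\mathbb Z_4$, put
$$\sigma(j,k,\psi)=\sum_x\eta(x)^j\,\eta(l_2(x)/l_1(x))^k\,\psi(r(x)).$$
Then $\sigma(0,0,1)\ge p-3$. If exactly one of $j,k$ is zero, then $|\sigma(j,k,1)|\le2$, since it is a complete character sum with at most two terms omitted. If both $\eta^k\psi$ and $\eta^{-k}\psi$ are nontrivial, the character at the simple nonzero root is nontrivial, and (T5) gives $|\sigma(j,k,\psi)|\le2\sqrt p$.

Expand the indicator functions in characters. The size of $E$ is an average, with coefficients of absolute value 1, of the four sums with $j,k$ even and $\psi=1$. The twisted sum in part 1 is such an average of four sums with $k$ even. Part 2 uses the eight sums with $k$ even. Part 3 uses the eight with $j+k$ even, and gives the bound $(p-7-10\sqrt p)/8>10$.

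For part 4, at most four $x$ are discarded. If the other steps lay in such a coset, some $\psi$ with $\psi^2\ne1$ would be constant on them. Its sum over $E$ would have absolute value at least $|E|-8$, contradicting part 1. ∎

**Lemma 8.** *Suppose that $[u][gu]$ is an edge of $Y$ with both ends fixed by the scalar $i$. Then it is multiple, except for at most six values of $x$.*

*Proof.* The element $t_i$ inverts $P$, so it fixes exactly one vertex in each of the two $P$-orbits. If they are joined by just a matching, these two vertices are adjacent. Every edge of the matching then has both ends fixed by a $P$-conjugate of $t_i$. Applying this to $\{Hb,Hgb\}$, where $b$ has first column $u$, shows that $u$ is an eigenvector of a nonscalar element of $M\cap g^{-1}Mg$.

This group stabilizes two distinct pairs of projective points, so it has order at most 4 modulo $\pm I$. Its nonscalar elements have at most six eigenlines in all. ∎

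### 6.1. Two orbits

**Proposition 9.** *In case (B), $X$ is Hamiltonian.*

*Proof.* Here $H=M$, and the description in Section 5 applies to each $T$-orbit. So $Y$ has two *sheets*. Each consists of one apex and two scalar orbits, distinguished by sign, which we call *quarters*. The non-apex vertices of a sheet are labelled by $\pm u_1u_2$. The scalar $i$ fixes every vertex of $Y$. Edges between the sheets are also described by double cosets $MgM$, and the proof of Lemma 8 applies to them.

Suppose first that the only edges between the sheets are those of the identity matching. Then each sheet has edges arising from some $g\notin M$. By Lemmas 7(4) and 8 and (T2), each quarter induces a Hamilton-connected circulant with a multiple edge. The four quarters are cyclically joined by perfect matchings. Lemma 2 gives a cycle through all of them that uses a multiple edge.

A non-monomial matrix has a column without zeros, so each apex is adjacent to a whole quarter of its sheet. Insert it into an edge of the cycle inside that quarter, avoiding the chosen multiple edge. Apply (T1).

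Now suppose that some $g\notin M$ gives edges between the sheets. Discard all edges inside sheets. By Lemma 7(4), any two quarters in different sheets induce a connected bipartite graph of valency at least 3. The diagonal subgroup of $\mathrm{PGL}(2,p)$ is cyclic, normalizes $P$ and swaps the sheets. It has two orbits $U,W$ on non-apex vertices, each made of one quarter from each sheet. So $Y[U]$ and $Y[W]$ are connected bipartite circulants, joined by a perfect matching.

One apex $\alpha$ is adjacent to a whole quarter, say in $U$. The other apex $\beta$ is then adjacent to the other quarter of $U$.

By Lemma 8 and (T2), $W$ has a Hamilton path containing a multiple edge. Its ends lie in different sheets, and so do their partners in $U$. Join the partners by a Hamilton path of $U$. In that path choose consecutive vertices $y_1y_2y_3y_4$ with $y_1\sim\alpha$, and replace them by $y_1\alpha y_3y_2\beta y_4$. Apply (T1). ∎

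### 6.2. Cyclic stabilizer

**Proposition 10.** *In case (A) with cyclic stabilizer, $X$ is Hamiltonian.*

*Proof.* Here $H$ is the diagonal group, and the vertices of $X$ can be viewed as ordered pairs of distinct projective points. The non-apex vertices of $Y$ are labelled by $u_1u_2\in\mathbb F_p^\times$. The apexes are $\alpha=[(1,0)^{\mathsf T}]$ and $\beta=[(0,1)^{\mathsf T}]$.

Suppose that every $g\in D$ has a zero in its first column. As $D=D^{-1}$, each $g\in D$ is upper triangular or antidiagonal, and connectivity requires both kinds. Ordering the pairs suitably, we have $(y,z)\sim(z,y)$, and each set $F_y=\{(y,z):z\ne y\}$ induces a circulant of order $p$ and valency at least $(p-1)/2$.

List the projective points cyclically as $y_0,\dots,y_p$. By (T2), we can traverse each $F_{y_j}$ from $(y_j,y_{j-1})$ to $(y_j,y_{j+1})$. This gives a Hamilton cycle. The same argument applies to second columns.

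So we may assume that some $g_0\in D$ has no zero in its first column, and some $g_1\in D$ has none in its second. Then each apex is adjacent to the whole of one of the two non-apex scalar orbits. Let $U$ be the orbit given by the first column of $g_0$, and let $W$ be the other. By Lemma 7(4) and (T2), both induce Hamilton-connected circulants. They are joined by a perfect matching.

Take $H$ and its neighbours $Hg_0t_\lambda$ as base vertices over $\alpha$ and $U$. Then $\alpha$ has an edge of voltage zero to every vertex of $U$.

We claim that some edge inside $U$ has nonzero voltage. The product of the two off-diagonal entries is constant on each double coset. For $g_0t_\lambda g_0^{-1}$ it equals $-c(\lambda-\lambda^{-1})^2$, where $c$ is the product of the four entries of $g_0$.

* If $c\ne0$, at most two base vertices over $U$ are $g_0$-neighbours of $Hg_0$.
* If $c=0$, the group $g_0Hg_0^{-1}$ is upper or lower triangular. It then misses $Hg_0H$ or $Hg_1H$, respectively.

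By Lemma 7(4), for $j=0,1$ the vertex $Hg_0$ has $g_j$-neighbours in at least 13 other $P$-orbits of $U$. The claim follows.

Take the scalar orbit of such an edge. Add at most $\log_2|U|$ further edge orbits to obtain a connected circulant on $U$. By (T2), this has an oriented Hamilton cycle $C$ through an edge of nonzero voltage. Since $|U|>2(1+\log_2|U|)$, two directed edges of $C$ lie in the same scalar orbit. Their voltages are different or both zero. In either case, $C$ has two edges $f,f'$ with different voltages.

Delete a third edge of $C$, and extend the resulting path through $W$ by Lemma 2. Insert $\beta$ into an edge other than $f,f'$. Inserting $\alpha$ into $f$, or into $f'$, now gives two Hamilton cycles of $Y$ with different voltages. ∎

### 6.3. Dihedral stabilizer

**Proposition 11.** *In case (A) with dihedral stabilizer, $X$ is Hamiltonian.*

*Proof.* The two classes of stabilizers are conjugate in $\mathrm{PGL}(2,p)$. So we may take $H$ to be generated by the $t_{\lambda^2}$ and the map $(u_1,u_2)\mapsto(u_2,-u_1)$. Fix $g\in D\setminus M$.

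The group $H$ preserves each of the two types of sign $\eta(-1)$ and swaps the other two. So the scalars have three non-apex orbits on $Y$. Two of them, $U_1$ and $U_2$, have size $a=(p-1)/4\ge69$. The third, $W$, has size $2a$.

The scalar $i$ fixes $U=U_1\cup U_2$ pointwise. It divides $W$ into *classes* $\{w,iw\}$, whose two members have the same neighbours in $U$. Let $\overline W$ be the set of classes. The label $\pm u_1u_2$ identifies each of $U_1,U_2,\overline W$ with a coset of
$$\Gamma=(\mathbb F_p^\times)^2/\{\pm1\}\cong\mathbb Z_a$$
in $\mathbb F_p^\times/\{\pm1\}$. We write these labels additively.

There are two apexes $\alpha_+,\alpha_-$, which nonsquare scalars swap. A column of $g$ without zeros gives a non-apex vertex $y$ such that
$$\alpha_{\chi(\lambda)}\sim\lambda y\quad\text{for all }\lambda\in\mathbb F_p^\times.\tag{4}$$

Let $E_k$ be the set of $x$ with $[u]\in U_k$ and $[gu]\in W$. Let $S_k$ be the set of their steps modulo $\pm1$. Each $v\in U_k$ is adjacent to both members of the class $v+s$, for every $s\in S_k$. By Lemma 7(2), $|S_k|\ge6$ and $|S_k|>a/14$.

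**Step 1: there are $d_k\in S_k-S_k$, each of order at least 4, with $\langle d_1,d_2\rangle=\Gamma$.**

We use an elementary fact. If a set is nonconstant modulo each of two primes, then two of its elements differ modulo both. When applying this we translate $S_k$ into $\Gamma$.

Let $h_k$ be the index of $\langle S_k-S_k\rangle$ in $\Gamma$. If $\psi^2\ne1$, Lemma 7(1) with $j=0,1$ and the parallelogram law give
$$\Big|\sum_{x\in E_1}\psi(r(x))\Big|^2+\Big|\sum_{x\in E_2}\psi(r(x))\Big|^2\le4p.$$
If $h_k>1$, some such $\psi$ is constant on the steps from $E_k$, so $|E_k|\le2\sqrt p$. If $\gcd(h_1,h_2)>1$, one $\psi$ serves for both sets, so $|E_1|+|E_2|\le\sqrt{8p}$. This contradicts Lemma 7(1). Hence $h_1$ and $h_2$ are coprime.

Suppose that both exceed 1. Then $p-7-2\sqrt p\le16\sqrt p$, so $p\in\{277,313\}$ and $a\in\{69,78\}$. Choose $d_k$ nonzero modulo each of the at most two primes dividing $a/h_k$. These elements generate $\Gamma$, and their orders are at least $a/h_k\ge6$.

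Otherwise, say $h_1=1$. Two elements of $S_2$ have a difference $d_2\in\{1,\dots,13\}\subset\mathbb Z_a$, which has order greater than 4. The number $h=\gcd(d_2,a)$ has at most two prime factors. Choose $d_1\in S_1-S_1$ coprime to $h$. Its order is a multiple of $h$, which suffices if $h\ge4$.

If $h\in\{2,3\}$, there are at least three choices for $d_1$, and at most two have order less than 4. If $h=1$, there are at least five nonzero choices, and at most three have order less than 4. This completes Step 1.

**Step 2: an Eulerian graph.** Write $d_k=s_k'-s_k$ with $s_k,s_k'\in S_k$. Form a graph $J$ on $U\cup\overline W$ by joining each $v\in U_k$ to $\bar v=v+s_k$ and to $v+s_k'$. Vertices of $U$ have degree 2, and classes have degree 4. To *release* $v$ means to delete the edge $v\bar v$.

Let $\{k,k'\}=\{1,2\}$. Then $J$ stays connected after releasing at most six vertices, of which at most one is in $U_{k'}$. Indeed, $U_{k'}$ joins the classes in each coset of $\langle d_{k'}\rangle$ into a cycle, and one deletion does not disconnect a cycle. The vertices of $U_k$ link these cosets cyclically, with at least four links from each coset to the next. Six deletions destroy at most one such bundle of links. Finally, each released vertex keeps its second edge.

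**Step 3: adding the apexes and a multiple edge.** There are two cases, according to the position of $y$ in (4).

*Case $y\in W$.* At most four $x$ have step $\pm1$. So Lemmas 7(3) and 8 give a multiple edge $vv'$ inside some $U_k$. Choose a nonsquare scalar $\nu$ with $v,v',\nu v,\nu v'$ distinct. Release these four vertices, and add the edges $vv'$ and $(\nu v)(\nu v')$.

Choose $w\in\bar v$ and $w'\in\bar v'$. By (4), one of $w,\nu w$ is adjacent to $\alpha_+$ and the other to $\alpha_-$. The same holds for $w',\nu w'$. Add these four edges between the corresponding classes and the apexes.

*Case $y\in U_k$.* Lemmas 7(2) and 8 give a multiple edge $vv'$ with $v\in U_k$ and $v'\in U$. Interchanging $s_{k'}$ and $s_{k'}'$ if necessary, we have $\bar v\ne\bar v'$.

Call two distinct classes *linked* if an edge of $Y$ joins them. By Lemma 7(4), each class is linked to at least 13 others. Choose $z_1,z_2\in U_k$ so that $\bar z_1$ is linked to $\bar v$, $\bar z_2$ is linked to $\bar v'$, and these four classes are distinct. Say $z_1\sim\alpha_\varepsilon$ and $z_2\sim\alpha_{\varepsilon'}$.

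By Lemma 7(4), the steps inside $W$ other than $\pm1$ include both fourth powers and other squares. So there is a scalar $\lambda$ with $\chi(\lambda)=\varepsilon\varepsilon'$ such that every class is linked to its image under $\lambda$.

Choose a neighbour $z_3\in U_k$ of $\alpha_{-\varepsilon}$, and put $z_4=\lambda z_3$. Then $z_4\sim\alpha_{-\varepsilon'}$. There are at least $a/2>8$ choices for $z_3$, so we can make all six classes distinct.

Release $v,v',z_1,z_2,z_3,z_4$. Add the edge $vv'$, the links $\bar v\bar z_1$, $\bar v'\bar z_2$ and $\bar z_3\bar z_4$, and the four edges from the $z_j$ to the apexes.

**Step 4: the Hamilton cycle.** In both cases, Step 2 shows that the modified graph is connected. Every class has degree 4, and every other vertex has degree 2. Take an Euler tour. It visits each class twice and each other vertex once.

Each class meets at most one new edge, and that edge comes from an edge of $Y$ at a specified member of the class. Assign this member to the visit using the new edge, and the other member to the other visit. At the remaining classes, assign the two members arbitrarily.

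Old edges are valid for either member of a class. We therefore obtain a Hamilton cycle of $Y$ through the multiple edge $vv'$, and (T1) applies. ∎

## 7. Proof of Theorem 1

By [4, 7, 11, 13] we may assume $p>q\ge7$. If $X$ is not Hamiltonian, Proposition 5 gives (A), (B) or (C). In each case $\operatorname{Aut}X$ contains $\mathrm{PSL}(2,p)$ with at most two orbits, and $p=2q\pm1$.

If $p=2q+1$, Proposition 6 forces $p<107$, so $p\in\{23,47,59,83\}$. If $p=2q-1$, Propositions 9–11 and the description of (C) force $p<277$, so $p\in\{13,37,61,73,157,193\}$. These are the ten listed cases. ∎
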